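\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Art}{\mathbf{Art}_Q}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\title{Log Singular Deformation Theory \\ via Curved Lie Algebras}
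\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the flat deformations of any scheme with an integral log structure over a log point $\Spec(Q\to k)$ of characteristic $0$ are controlled by a $k\llbracket Q\rrbracket$-linear predifferential graded Lie algebra, and we prove the analog for log flat deformations. This removes both log smoothness and saturatedness from a theorem of Felten. For log toroidal families, we determine exactly when the log toroidal deformations are locally unique, and we construct the controlling algebra in this case. It includes all log $\QQ$-Gorenstein families. In contrast, the log toroidal deformation functor of a degenerate cubic scroll has no hull.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. Many deformation problems over $k$ can be written as the Maurer--Cartan equation of a differential graded Lie algebra, with the trivial deformation as the solution $\eta=0$. A log scheme over a log point has in general no trivial deformation, and the equation acquires a constant term:
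\begin{equation}\label{MC}
 d\eta+\tfrac12[\eta,\eta]+\ell=0 .
\end{equation}
It lives in a \emph{predifferential graded Lie algebra} (pdgla), also called a curved Lie algebra. We say that a pdgla $L^\bullet$ \emph{controls} a functor of Artin rings if that functor is isomorphic to the functor $\Def_{L^\bullet}$ of solutions of \eqref{MC} modulo gauge equivalence; see Section~\ref{pdgla} for our conventions.

Building on work of Chan--Leung--Ma \cite{CLM}, Felten proves in \cite[Thm.~1.1]{Fe22} that a pdgla controls the log smooth deformations of a log smooth and saturated morphism. In this paper, we extend this theorem to morphisms with log singularities.

\subsubsection*{Our Setup: Three Deformation Functors}

Let $Q$ be a sharp toric monoid, let $\Lambda=k\llbracket Q\rrbracket$, and let $\Art$ be the category of local Artin $\Lambda$-algebras with residue field $k$. We write $S_A=\Spec(Q\to A)$ and $S_0=S_k$. All log structures are sheaves of integral monoids in the \'etale topology. They need not have charts, and morphisms need not be integral.

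A \emph{deformation} of $f_0:X_0\to S_0$ over $A$ is a morphism $X\to S_A$ with an isomorphism $X\times_{S_A}S_0\cong X_0$ over $S_0$. We consider the functors
$$LD^{\mathrm{fl}}_{X_0/S_0},\quad LD^{\mathrm{lf}}_{X_0/S_0},\quad LD^{\tor}_{X_0/S_0}:\quad\Art\to\mathbf{Set}$$
of isomorphism classes of deformations which are, respectively, flat on underlying schemes, fine and log flat, and log toroidal. The last one is defined for the log toroidal families of Felten--Filip--Ruddat \cite{FFR}, which are log smooth in codimension one and have toric local models. They carry a sheaf $\Theta_X$ of relative log vector fields and reflexive powers $\omega^{[r]}_X$ of the log canonical sheaf, see Section~\ref{vf-sec}. We call $f_0$ \emph{log $\QQ$-Gorenstein} if $\omega_{X_0}^{[r]}$ is invertible for some $r\ge1$. If $f_0$ is log smooth and saturated, then all three functors equal F.~Kato's functor $LD_{X_0/S_0}$ of \cite{FK96}.

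\subsubsection*{The Main Results: Pre-DGLAs Without Log Smoothness}

The first result places no restriction on the singularities.

\begin{thm}\label{general}
Let $f_0:X_0\to S_0$ be a morphism of log schemes.
\begin{enumerate}
\item[(1)] The functor $LD^{\mathrm{fl}}_{X_0/S_0}$ is controlled by a pdgla which is flat over $\Lambda$. The same holds if the log structure is given, and deformed, only on an open subset of $X_0$.
\item[(2)] Assume that $X_0$ is fine and locally of finite type, and that $f_0$ is log flat. Then $LD^{\mathrm{lf}}_{X_0/S_0}$ is controlled by a pdgla $L^\bullet$ with
$$H^i(L^\bullet\otimes_\Lambda k)\cong\Ext^i(\mathbb L_{X_0/S_0},\cO_{X_0}),$$
where $\mathbb L_{X_0/S_0}$ is Olsson's log cotangent complex \cite{Ol05}.
\end{enumerate}
\end{thm}

For a log toroidal family, one usually prefers the smaller functor $LD^\tor_{X_0/S_0}$. The Outlook of \cite{Fe22} expects that it is controlled by a pdgla and has a hull, and names the local uniqueness of deformations as the missing step. The second result decides when this step is possible. An \emph{\'etale open} of $X_0$ means an \'etale $X_0$-scheme which is separated and of finite type over $k$.

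\begin{thm}\label{toroidal}
For a separated log toroidal family $f_0:X_0\to S_0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\Theta_V\to\Theta_{V_0}$ is surjective for every log toroidal deformation $V$ of an \'etale open $V_0$.
\item[(b)] Any two log toroidal deformations of an \'etale open over the same ring are \'etale locally isomorphic.
\item[(c)] For every \'etale open $V_0$, a flat pdgla controls $LD^\tor_{V_0/S_0}$.
\end{enumerate}
These conditions hold whenever $f_0$ is log $\QQ$-Gorenstein. If they hold, then $LD^\tor_{X_0/S_0}$ is controlled by a flat pdgla $L^\bullet$ with $H^i(L^\bullet\otimes_\Lambda k)\cong H^i(X_0,\Theta_{X_0})$, and it has a hull if $X_0$ is proper.
\end{thm}

The closest earlier result is in Felten's book \cite[Cor.~13.38]{Fe25}. It starts from a \emph{system of deformations} $\mathcal D$, i.e., from chosen local deformations over all $A$ with isomorphisms on overlaps, both compatible with base change. It then gives a pdgla for the deformations which are locally isomorphic to $\mathcal D$. This is also the framework of Felten--Zach \cite{FZ}, who note that such a theory is not available for arbitrary deformations of partial log schemes. Theorem~\ref{general} needs neither the existence nor the uniqueness of local deformations. Obstruction theories for square-zero extensions of log singular spaces are given in \cite{Ol05} and, in derived geometry, in \cite{Zh}.

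Local uniqueness was known for particular local models from the Gross--Siebert program, see \cite[Thm.~2.11]{GS10} and \cite[Thm.~6.13]{FFR}. Theorem~\ref{toroidal} supplies a system of deformations for every log $\QQ$-Gorenstein family. Hence this hypothesis can be dropped from the logarithmic Bogomolov--Tian--Todorov theorem of \cite{Fe25}.

\begin{cor}\label{btt}
Let $Q=\NN$, and let $f_0$ be a proper log toroidal family of pure dimension with $\omega_{X_0}^{[1]}\cong\cO_{X_0}$. Then $LD^\tor_{X_0/S_0}$ is unobstructed.
\end{cor}

\subsubsection*{The Strategy of the Proof}

\textbf{Resolutions.} For Theorem~\ref{general}, we encode a log scheme as a diagram of graded algebras, in the spirit of Lorenzon \cite{Lo} and Olsson \cite{Ol03}. We resolve this diagram freely, as Palamodov \cite{Pa} and Hinich \cite{Hi05} do without log structures. The differential of the resolution lifts to a derivation $D$ over $\Lambda$, and the curvature is $\ell=D^2$.

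\textbf{Invariance.} The heart of Theorem~\ref{toroidal} is local uniqueness. Two liftings differ by a class in $H^1(U,\Theta)$, where $U$ is a log smooth open. If vector fields lift, then this class is invariant under the torus of a local model. Invariant classes are detected in codimension two, where we show that ours vanishes.

\textbf{Gluing.} Given local uniqueness, we follow the Thom--Whitney method of \cite{CLM,Fe22}, which we phrase in terms of connections over simplices, cf.~\cite{Hi97}.

\subsubsection*{An Example}

In Section~\ref{ex-sec}, we degenerate a cubic scroll to the union of a plane and a quadric cone. The log toroidal deformation functor of this projective surface has no hull, and no flat pdgla controls it. Thus the conditions in Theorem~\ref{toroidal} can fail.

\subsubsection*{Outlook}

We do not claim that the pdgla in Theorem~\ref{general}(2) is flat, and we do not know whether a non-flat pdgla controls the functor of Section~\ref{ex-sec}. The question in \cite{Fe22} about functors of log Artin rings is not addressed here.

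\section{Deformations of Diagrams of Algebras}\label{diag-sec}

Let $\mathcal I$ be a small category, and let $G$ be a functor from $\mathcal I$ to abelian groups. A \emph{diagram} $R$ is a functor from $\mathcal I$ to graded commutative $\Lambda$-algebras in degrees $\le0$, where each $R(i)$ has a second grading by $G(i)$, the \emph{weight}, and the transition maps transform weights according to $G$. Weights do not contribute signs. Morphisms, derivations, and differentials of diagrams are natural in $i$ and preserve weights. A diagram is \emph{discrete} if it is concentrated in degree $0$. We write $R_A=R\otimes_\Lambda A$.

Let $\mathcal X$ be a set of symbols $x$, each with an object $i_x$, a weight $g_x\in G(i_x)$, and a degree $|x|\le0$. The \emph{free extension} $F=R[\mathcal X]$ is the diagram in which $F(i)$ is the free graded commutative $R(i)$-algebra on the pairs $(x,\,i_x\to i)$. Morphisms and derivations over $R$ with source $F$ are freely determined by their values on the elements $x\in F(i_x)$. In particular,
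\begin{equation}\label{der}
 \Der^n_R(F)=\prod_{x\in\mathcal X}\{a\in F(i_x)\mid a\text{ has degree }|x|+n\text{ and weight }g_x\}.
\end{equation}

Every morphism from a dg diagram $R$ to a discrete diagram $B$ has a \emph{free resolution}, i.e., a factorization $R\to(R[\mathcal X],d)\to B$ whose second map is a quasi-isomorphism at every $i$. Indeed, we first adjoin a generator of degree $0$ for every homogeneous element of every $B(i)$. Then, for $n=0,1,\dots$, we adjoin a generator of degree $-n-1$ which bounds $c$ for every homogeneous cycle $c$ of degree $-n$ in the augmented complex at every $i$.

Now fix a discrete diagram $C$, a dg diagram $(R,d_R)$ over $C$ whose terms are flat over $C$, and a discrete dg $R_k$-algebra $B_0$ which is flat over $C_k$. Flatness is meant at each $i$. Let $\Def_{B_0}(A)$ be the set of isomorphism classes of discrete dg $R_A$-algebras $B$, flat over $C_A$, with an isomorphism $B\otimes_Ak\cong B_0$. Choose a free resolution $\pi_0:(R_k[\mathcal X],d_0)\to B_0$, and put $F=R[\mathcal X]$.

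\begin{prop}\label{diag}
The functor $\Def_{B_0}$ is controlled by a pdgla $L^\bullet$ with $L^\bullet\otimes_\Lambda k=(\Der^\bullet_{R_k}(F_k),[d_0,-])$. If $C=\Lambda$, then $L^\bullet$ is flat.
\end{prop}
\begin{proof}
By lifting each $d_0x$, we extend $d_R$ to a derivation $D$ of $F$ of degree $1$ which reduces to $d_0$. Let $L^n$ be the completion of $\Der^n_R(F)$. Every $A\in\Art$ is a finitely presented $\Lambda$-module, so $-\otimes_\Lambda A$ commutes with the product in \eqref{der}. Hence
$$L^\bullet\otimes_\Lambda A=\Der^\bullet_{R_A}(F_A).$$
The derivation $\ell=D^2$ is $R$-linear and reduces to $0$. With $d=[D,-]$, we have $d^2=[\ell,-]$ and $d\ell=0$, so $L^\bullet$ is a pdgla. It is flat if $C=\Lambda$, since products and completions of flat modules over a Noetherian ring are flat.

Equation \eqref{MC} says that $(D+\eta)^2=0$. Moreover, $\exp$ identifies $\m_A(L^0\otimes A)$ with the group of $R_A$-automorphisms of $F_A$ which reduce to the identity. Thus $\Def_{L^\bullet}(A)$ is the set of differentials $D'$ on $F_A$ which extend $d_R$ and lift $d_0$, up to conjugation by this group. By Lemma~\ref{flat}(1), the rule $D'\mapsto H^0(F_A,D')$ defines a natural transformation $\Def_{L^\bullet}\Rightarrow\Def_{B_0}$.

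To prove surjectivity, let $B$ be a deformation, and lift $\pi_0$ to a morphism $\pi:F_A\to B$ of $R_A$-algebras. Suppose that $D'$ has been defined on the generators of degree $\ge-n$ such that it lifts $d_0$ and
$$F_A^{-n}\to\dots\to F_A^0\xrightarrow{\ \pi\ }B\to0$$
is a complex. Let $Z^{-n}$ be the kernel of the first map. By Lemma~\ref{flat}(2), it surjects onto the corresponding kernel over $k$. For $|x|=-n-1$, we can therefore choose $D'x\in Z^{-n}(i_x)$ of weight $g_x$ which lifts $d_0x$. The maps $D'^2$ and $\pi D'$ are derivations which vanish on $R_A$ and on the generators treated so far, so the induction continues. We obtain $D'$ with $H^0(F_A,D')=B$.

To prove injectivity, let $\pi':(F_A,D')\to B$ and $\pi'':(F_A,D'')\to B$ be two resolutions which lift $\pi_0$. We construct an endomorphism $\psi$ of $F_A$ which reduces to the identity and satisfies $\pi''\psi=\pi'$ and $D''\psi=\psi D'$. If $|x|=0$, then $\pi'x-\pi''x=\pi''y$ for some $y\in\m_AF_A^0$. If $|x|=-n-1$ and $\psi$ is defined in degrees $\ge -n$, then $\psi D'x-D''x$ lies in the module $Z^{-n}$ of the second resolution and reduces to $0$. By Lemma~\ref{flat}(2), it lies in $\m_AZ^{-n}$, so it equals $D''y$ for some $y\in\m_AF_A^{-n-1}$. In both cases, we take $y$ of weight $g_x$ and put $\psi(x)=x+y$. Since $\m_A$ is nilpotent, $\psi$ is an automorphism.
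\end{proof}

\section{Log Structures as Graded Algebras}\label{log-sec}

We prove both cases of Theorem~\ref{general} together. All deformations of $X_0$ have the same \'etale site and the same ghost sheaf $\overline\M$. For $V$ \'etale over $X_0$, put $P(V)=\Gamma(V,\overline\M)$ and $G(V)=P(V)^\gp$. We denote the image of $q\in Q$ in $P(V)$ by $\bar q$.

In case (1), let $\B$ be a skeleton of the category of affine schemes which are \'etale over $X_0$. In case (2), we keep only those $V$ for which $P(V)$ is finitely generated and $P(V)\to\overline\M|_V$ lifts locally to a chart. Every geometric point $\bar x$ has arbitrarily small neighborhoods of this kind. Namely, in characteristic $0$ there is an \'etale neighborhood with chart $\overline\M_{\bar x}$. We shrink it until every irreducible component of every stratum of this chart has $x$ in its closure. As $\overline\M$ is constant on the strata, we then have $P(V)=\overline\M_{\bar x}$. In both cases, \'etale sheaves on $X_0$ are thus the same as sheaves on $\B$. We take $\mathcal I=\B^{\mathrm{op}}$.

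Let $X\to S_A$ be a deformation. The preimage of $g\in G(V)$ in $\M_X^\gp$ is an $\cO_X^*$-torsor; let $\mathcal L_g$ be the associated line bundle. The group law of $\M_X^\gp$ turns
$$B_X(V)=\bigoplus_{g\in G(V)}\Gamma(V,\mathcal L_g)$$
into a commutative algebra. For $p\in P(V)$, the structure map $\alpha$ gives a homomorphism $\mathcal L_p\to\cO_X$, i.e., an element $s_p$ of weight $-p$. For $q\in Q$, the morphism to $S_A$ gives a unit $e_q$ of weight $\bar q$. These elements make $B_X$ an algebra over the discrete diagram
$$R'(V)=\Lambda[Q^\gp\oplus P(V)]\big/(e_qs_{\bar q}-z^q\mid q\in Q),$$
where $z^q\in\Lambda$ is the monomial of $q$. We put $B_0=B_{X_0}$.

In case (2), we use two results of Olsson. The stack
$$\mathcal Y_A(V)=[\Spec R'_A(V)/\Spec k[G(V)]]$$
is \'etale over the stack $\Log_{S_A}$ of fine log structures over $S_A$ by \cite[Cor.~5.25]{Ol03}. A fine log scheme is log flat over $S_A$ if and only if its classifying map to $\Log_{S_A}$ is flat by \cite[Thm.~4.6]{Ol03}. Over $V\in\B$, this map factors through $\mathcal Y_A(V)$, and $\Spec B_X(V)$ is the pull-back of $\Spec R'_A(V)$. Hence $X$ is log flat if and only if $B_X$ is flat over $R'_A$.

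\begin{lemma}\label{dictionary}
The construction $X\mapsto B_X$ is an equivalence, compatible with base change, from the flat (resp.\ log flat) deformations over $A$ to the discrete $R'_A$-algebras $B$ with $B\otimes_Ak\cong B_0$ which are flat over $A$ (resp.\ over $R'_A$).
\end{lemma}
\begin{proof}
We construct the inverse. Write $B^{(g)}$ for the part of weight $g$. The equality $B^{(g)}B^{(-g)}=B^{(0)}$ holds modulo $\m_A$, so it holds. Thus each $B(V)^{(g)}$ is an invertible module on the thickening $V_B=\Spec B(V)^{(0)}$ of $V$. For $V'\to V$ in $\B$, the pull-back of $B(V)^{(g)}$ maps isomorphically to $B(V')^{(g)}$ by Nakayama's lemma.

In case (1), the schemes $V_B$ are flat over $A$. In case (2), the algebras $B(V)$ define flat maps $V_B\to\mathcal Y_A(V)\to\Log_{S_A}$. They are compatible with $V'_B\to V_B$, because the induced map of fine log structures is an isomorphism on ghost sheaves. In either case, $V'_B\to V_B$ is a map between schemes which are flat over a common base, and it is \'etale modulo a nilpotent ideal of this base. Therefore it is \'etale.

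It follows that $V'\mapsto B(V')^{(0)}$ restricts on $\B/V$ to the structure sheaf of $V_B$. Hence it is the structure sheaf of a nilpotent thickening $X$ of $X_0$. This is an algebraic space, and it is a scheme because $X_0$ is one.

Let $\M_X$ be the sheafification of the presheaf of homogeneous units of $B(V)$ with weight in $P(V)$. It is an extension of $\overline\M$ by $\cO_X^*$, whose fiber over $p$ is the torsor of generators of $B(V)^{(p)}$. For $b$ of weight $p$, we put $\alpha(b)=bs_p$. This is a log structure, as invertibility can be tested modulo $\m_A$. The map $q\mapsto e_q$ defines the morphism to $S_A$. The description of the fibers shows that the two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
In case (1), let $C=\Lambda$, and let $R$ be a free resolution of $\Lambda\to R'$. Discrete dg $R_A$-algebras are the same as algebras over $H^0(R_A)=R'_A$. In case (2), let $C=R=R'$. In both cases, Lemma~\ref{dictionary} and Proposition~\ref{diag} give the pdgla.

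Suppose that the log structure is given only on an open $U$. By gluing sheaves along $U$ and its complement, a log structure over $S_A$ on $U$ is the same as a log structure over $S_A$ on the whole scheme such that $Q\to\overline\M_{\bar x}$ is bijective for all $x\notin U$. This condition depends only on the central fiber, so the second assertion of (1) follows from the first.

It remains to compute the cohomology in case (2). The map $\Der_{R_k}(F_k)\to\Der_{R_k}(F_k,B_0)$ is a quasi-isomorphism. Indeed, restriction to the generators of degree $\ge-n$ writes both sides as limits of towers of surjections, and on the kernels we get products of quasi-isomorphisms by \eqref{der}. The target is $\Hom^\bullet(K,\cO_{X_0})$, where $K$ is the part of weight $0$ of $\Omega^1_{F_k/R_k}\otimes_{F_k}B_0$.

In characteristic $0$, free dg resolutions compute cotangent complexes, and taking weight $0$ is descent along the torsor $\Spec B_0(V)\to V$. Thus, functorially in $V$, the complex $K(V)$ is the cotangent complex of $V\to\mathcal Y_k(V)$. As $\mathcal Y_k(V)\to\Log_{S_0}$ is \'etale, $K$ sheafifies to the cotangent complex of $X_0\to\Log_{S_0}$, which is $\mathbb L_{X_0/S_0}$ by definition. It is bounded above, and its terms are sums of extensions by zero of line bundles on objects of $\B$. These objects are affine, so the terms have no higher Ext into $\cO_{X_0}$. Hence $\Hom^\bullet(K,\cO_{X_0})$ computes the Ext groups.
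\end{proof}

\section{Vector Fields on Log Toroidal Families}\label{vf-sec}

We first recall the notions of \cite[\S\S2--4]{FFR}. An open subset is \emph{big} if its complement has codimension $\ge2$. A \emph{generically log smooth family} over $S_A$ is a flat $A$-scheme $X$ of finite type with Cohen--Macaulay fiber, together with a log smooth and saturated structure over $S_A$ on a big open $j:U\to X$. We allow $U$ to shrink, so the log part of an isomorphism is a germ along big opens. We have $j_*\cO_U=\cO_X$. In particular, an isomorphism between two deformations over a big open extends uniquely. For relative dimension $d$, the sheaves
$$\Theta_X=j_*\Theta^1_{U/S_A},\qquad\omega_X^{[r]}=j_*\big((\Omega^d_{U/S_A})^{\otimes r}\big)$$
are coherent. By \cite[\S2 and \S10.1]{Fe22}, applied on $U$, the sheaf $\Theta_X$ acts faithfully on $\cO_X$, and for a quotient $B$ of $A$, the exponential identifies $\ker(\Theta_X\to\Theta_{X_B})$ with the sheaf of automorphisms of $X$ which are the identity on $X_B$.

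We say that $X$ \emph{lifts vector fields} if $\Theta_X\to\Theta_{X_0}$ is surjective.

\begin{lemma}\label{basechange}
If $X$ lifts vector fields, then $\Theta_X$ is flat over $A$, and $\Theta_X\otimes_AB=\Theta_{X_B}$ for every $A\to B$ in $\Art$.
\end{lemma}
\begin{proof}
The functor $\Phi(E)=j_*(\Theta^1_{U/S_A}\otimes_AE)$ on finite $A$-modules is left exact. The map $\Phi(A)\otimes_AE\to\Phi(E)$ is surjective for $E=k$, and hence for all $E$ by induction on the length. So $\Phi$ preserves surjections and is exact. Therefore $\Phi=\Theta_X\otimes_A-$, and both claims follow.
\end{proof}

\subsubsection*{The Local Models}

An elementary toroidal datum of \cite[\S3]{FFR} is a saturated injection $Q\subset P$ of sharp toric monoids with a choice of facets. It has the following description. Let $M=P^\gp/Q^\gp$, a lattice of rank $d$ with dual $N$, and choose a splitting $P^\gp=M\oplus Q^\gp$. There is a fan $\Sigma$ in $M_{\mathbb R}$ with convex support $|\Sigma|$ of dimension $d$ such that
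$$P=\{(m,\varphi(m)+q)\mid m\in|\Sigma|\cap M,\ q\in Q\}.$$
Here $\varphi$ is given on each maximal cone $\sigma$ by a linear map $\varphi_\sigma:M\to Q^\gp$. For $m\in|\Sigma|\cap M$, the element $\varphi(m)-\varphi_\sigma(m)$ lies in $Q$, and it vanishes only if $m\in\sigma$. The choice of facets amounts to declaring some facets of $|\Sigma|$ \emph{marked}. We ignore the trivial case $d=0$.

A \emph{wall} $\rho$ is a cone of dimension $d-1$. It is either \emph{interior}, or it lies in a facet of $|\Sigma|$ and is called \emph{marked} or \emph{unmarked} accordingly. We put $\epsilon_\rho=1$ if $\rho$ is unmarked, and $\epsilon_\rho=0$ if it is interior or marked. When $\rho$ is considered as a wall of $\sigma$, we denote its primitive inner normal by $n_\rho\in N$. If $\rho=\sigma\cap\sigma'$, then $\varphi_\sigma-\varphi_{\sigma'}=\langle-,n_\rho\rangle q_\rho$ with $0\ne q_\rho\in Q$. A \emph{joint} is a cone of dimension $d-2$ which is not contained in the boundary of $|\Sigma|$.

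Put $Y_A=\Spec(k[P]\otimes_{k[Q]}A)$. The torus $T=\Spec k[M]$ acts on it, and $v\in N_k=N\otimes k$ gives the vector field $\partial_v(z^{(m,q)})=\langle m,v\rangle z^{(m,q)}$. The ring of the central fiber $Y_0$ has one basis element $z^m$ for each $m\in|\Sigma|\cap M$. The orbits $O_\tau\subset Y_0$ are indexed by $\tau\in\Sigma$, with $\dim O_\tau=\dim\tau$. Their closures are normal and contain the fixed point $0$. Let $Y_\tau$ be the affine open $\bigcup_{\tau'\supset\tau}O_{\tau'}$, and let $Y^\circ$ be the big open which is covered by the $Y_\rho$ for the walls $\rho$.

Inside $Y_A$, the monomials on $Y_\rho$ are the $z^{(m,q)}$ with $q-\varphi_\sigma(m)\in Q$ for all $\sigma\supset\rho$, subject to $\langle m,n_\rho\rangle\ge0$ if $\rho$ is not interior. Thus $Y_\rho$ is the product of a torus with $\{xy=z^{q_\rho}\}$ or with $\mathbb A^1$. If $\rho$ is interior or marked, then the log structure on $Y_\rho$ has the chart $P$, and $\Theta=\cO\otimes N$. If $\rho$ is unmarked, then it is pulled back from $S_A$, and $\Theta$ is the ordinary tangent sheaf.

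A \emph{local model} of a generically log smooth family $X$ is an \'etale map $h:V\to Y_A$ from an affine \'etale open of $X$, with an isomorphism of the log structures over $S_A$ on a big open. The family is \emph{log toroidal} if it is covered by local models. In the language of \cite{FFR}, it is log toroidal with respect to the given chart of $S_A$.

For a closed point $x\in V$, we may assume that $h(x)=0$. Indeed, if $h(x)\in O_\tau$, then $Y_\tau$ is the product of a smaller model with $\mathbb G_m^r$. We translate in $\mathbb A^r\supset\mathbb G_m^r$ and leave the new facets unmarked.

A local model $h:V_0\to Y_0$ of $X_0$ lifts uniquely to an \'etale map $V_A^h\to Y_A$. The log toroidal deformations of $X_0$ are precisely those which are locally of the form $V_A^h$. The question of local uniqueness is whether $V_A^h$ depends on $h$.

\subsubsection*{Lifting Vector Fields}

The module $\Gamma(Y_0,\Theta)=\Gamma(Y^\circ,\Theta)$ is graded by $M$. A section $\theta$ of weight $m$ restricts to $z^m\partial_{v_\sigma}$ on $O_\sigma$ for some $v_\sigma\in N_k$. Reading off regularity on each $Y_\rho$ gives the following.

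\begin{lemma}\label{weights}
A family $(v_\sigma)$ defines a section of weight $m$ if and only if the following holds for every $\sigma$ with $v_\sigma\ne0$ and every wall $\rho$ of $\sigma$. We have $\langle m,n_\rho\rangle\ge-\epsilon_\rho$. In case of equality, $v_{\sigma'}=v_\sigma$ if $\rho=\sigma\cap\sigma'$ is interior, and $v_\sigma\in kn_\rho$ if $\rho$ is unmarked. \qed
\end{lemma}

\begin{prop}\label{gorenstein}
If $f_0$ is log $\QQ$-Gorenstein, then every log toroidal deformation lifts vector fields.
\end{prop}
\begin{proof}
It suffices to treat a model $Y_A$ such that $\omega^{[r]}_{Y_0}$ is invertible at $0$. Some homogeneous section generates this sheaf at $0$. It generates everywhere, since every non-empty invariant closed set contains $0$. Write its weight as $r\kappa$ with $\kappa\in M_\QQ$. The invariant volume form generates $\omega^{[1]}$ on $Y_\rho$ if $\epsilon_\rho=0$, and it has a simple pole if $\epsilon_\rho=1$. Hence
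$$\langle\kappa,n_\rho\rangle=\epsilon_\rho\quad\text{for all walls }\rho.$$
In particular, $\varphi_\sigma(\kappa)$ does not depend on $\sigma$.

Let $\theta=(v_\sigma)\ne0$ have weight $m$, and put $m'=m+\kappa$. By Lemma~\ref{weights}, $v_\sigma=0$ unless $m'\in\sigma$. Since $|\Sigma|$ is convex, the maximal cones which contain $m'$ are connected through walls which contain $m'$. So $v_\sigma$ has the same value $v$ on all of them. Choose such a cone $\sigma$, and put $p=(m,\varphi_\sigma(m))$. For every maximal cone $\sigma'$,
$$p-(m,\varphi_{\sigma'}(m))=\varphi(m')-\varphi_{\sigma'}(m').$$
This element lies in $Q^\gp$ and has a positive multiple in $Q$, so it lies in $Q$. It vanishes exactly when $m'\in\sigma'$. Thus $z^p\partial_v$ is regular on the open orbits in $Y_A$ and restricts to $\theta$ there.

The same formula shows that $z^p$ is regular on $Y_\rho$ for interior $\rho$. For the other walls, $m'\in|\Sigma|$ gives $\langle m,n_\rho\rangle\ge-\epsilon_\rho$. So $z^p$ is regular on $Y_\rho$ unless $\rho$ is unmarked and $\langle m',n_\rho\rangle=0$, in which case it has a simple pole. Then $m'$ lies in the facet of $|\Sigma|$ which contains $\rho$, and hence in some unmarked wall with normal $n_\rho$. Lemma~\ref{weights} for that wall gives $v\in kn_\rho$, so $z^p\partial_v$ is regular on $Y_\rho$ as well.
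\end{proof}

\begin{rem}
For $r=1$, this also follows from the base change theorem for reflexive differential forms in \cite{FFR}.
\end{rem}

\section{Local Uniqueness}\label{unique-sec}

In this section, we prove that conditions (a) and (b) of Theorem~\ref{toroidal} are equivalent. The first result needs the hypothesis for only one of the two deformations. Hence (a) can be checked on a single cover by local models.

\begin{thm}\label{unique}
Let $X$ and $X'$ be log toroidal deformations of $X_0$ over $A'\in\Art$. If $X'$ lifts vector fields, then $X$ and $X'$ are \'etale locally isomorphic deformations.
\end{thm}
\begin{proof}
We use induction on the length of $A'$. Let $A'\to A$ be a surjection with kernel $\mathfrak a\cong k$, and let $x$ be a closed point. We pass to an affine \'etale neighborhood $V_0$ of $x$ over which the two deformations are identified over $A$, and are given by local models $h:V_0\to Y_0$ and $h':V_0\to Y'_0$ with $h(x)=0$. Primes will refer to the second model. Put $V^\circ=h^{-1}(Y^\circ)$, and let $U\subset V^\circ\cap h'^{-1}(Y'^\circ)$ be a big open on which all log data are defined.

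Over $U$, we have two log smooth liftings of the same family. By \cite[Prop.~3.14]{KK}, there are isomorphisms $\psi_i$ from the first to the second on an affine cover. Their differences $\delta_{ij}$ represent a class
$$\delta\in H^1(U,\Theta),\qquad\Theta=\Theta_{V_0},$$
which is the obstruction to an isomorphism over $U$. We view $\delta$ as a section of the quasi-coherent sheaf $R^1j_*(\Theta|_U)$ on $V_0$. Since isomorphisms extend from big opens, it suffices to show that $\delta$ vanishes near $x$.

\emph{Step 1: $[\partial_v,\delta]=0$ for all $v\in N_k$.} The vector field $\partial_v$ exists on $X$. By Lemma~\ref{basechange}, its restriction over $A$ lifts to a vector field $\theta'$ on $X'$. The differences $\psi_i^*\theta'-\partial_v$ are sections of $\Theta\otimes\mathfrak a$, and their coboundary is $\pm[\partial_v,\delta_{ij}]$.

\emph{Step 2: $\delta$ comes from $H^1(V^\circ,\Theta)$.} If $g\delta=0$ for a function $g$, then $\partial_v(g)\delta=0$ by Step~1. So the annihilator of $\delta$ is stable under all $\partial_v$. These vector fields span the tangent bundle of the smooth scheme $h^{-1}(O_\tau)$. In characteristic $0$, an ideal on a connected smooth scheme which is stable under all derivations is zero or the unit ideal. Hence the support of $\delta$ meets $h^{-1}(O_\tau)$ in a union of components. The support is disjoint from $U$, so it has codimension $\ge2$, and thus it is disjoint from $V^\circ$. The claim follows from the exact sequence
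$$0\to H^1(V^\circ,\Theta)\to H^1(U,\Theta)\to H^0(V^\circ,R^1j_*(\Theta|_U)).$$

\emph{Step 3: near $x$, the class $\delta$ comes from a $T$-invariant class $\delta_0\in H:=H^1(Y^\circ,\Theta_{Y_0})$.} By flat base change, $H^1(V^\circ,\Theta)=H\otimes_{\cO(Y_0)}\cO(V_0)$. Choose a finitely generated $M$-graded submodule $E\subset H$ with $\delta\in E\otimes\cO(V_0)$. Its part $E^{(0)}$ of weight $0$ is finite-dimensional. Let $\mathfrak n$ be the ideal of $0\in Y_0$. As $h$ is \'etale,
$$(E\otimes\cO(V_0))/\m_x^i(E\otimes\cO(V_0))=E/\mathfrak n^iE,$$
and $\partial_v$ acts on the part of weight $m$ by $\langle m,v\rangle$. By Step~1, the image of $\delta$ has weight $0$. The elements of $E^{(0)}$ which are congruent to $\delta$ modulo $\m_x^i$ therefore form a decreasing sequence of non-empty affine subspaces. Let $\delta_0$ lie in all of them. By Krull's intersection theorem, $\delta=h^*\delta_0$ after shrinking $V_0$ around $x$.

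\emph{Step 4: for every joint $\tau$, the class $\delta$ vanishes near some point of $h^{-1}(O_\tau)$.} Since $h$ is open and $h(x)=0$, the scheme $h^{-1}(O_\tau)$ is non-empty of dimension $d-2$. So it has a closed point $y$ with $h'(y)\in O_{\tau'}$ and $\dim\tau'\ge d-2$. Consider the graph whose vertices are the irreducible components of $V_0$ through $y$, two of them being adjacent if they meet in codimension one at $y$. Orbit closures are normal, so this is the adjacency graph of the maximal cones around $\tau$, which is a cycle. It is also the corresponding graph for $\tau'$. Hence $\tau'$ is a joint.

Choose an affine neighborhood $W\subset h^{-1}(Y_\tau)\cap h'^{-1}(Y'_{\tau'})$ of $y$ in which the preimage of each orbit closure of $Y'_{\tau'}$ is irreducible. Then $U_W=U\cap W$ is connected. On it, the two deformations have the charts $P$ and $P'$.

We claim that every section $\mu$ of $\M^\gp$ on $U_W$ over $A$ has a positive multiple which lifts to $X'$. The sheaf $\overline\M^\gp/Q^\gp$ vanishes on the open strata of $h'$, and it is constant with value $\ZZ$ on the stratum of each wall $\rho'\supset\tau'$. An element $p'\in P'^\gp$ has the value $\langle p',n_{\rho'}\rangle$ there. Let $a_{\rho'}$ be the value of $\mu$. Locally, $\mu$ is a unit times an element of $P'^\gp$, and $\partial_{n_{\rho'}}$ acts trivially on the functions of $O_{\rho'}$. Hence
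$$\langle d\log\mu,n_{\rho'}\rangle=a_{\rho'}\quad\text{on }U_W\cap h'^{-1}(O_{\rho'}).$$
On the central fiber, $d\log\mu$ is a section of $\cO\otimes M'$, so it extends to $W$. Its value at $y$ solves the linear system $\langle-,n_{\rho'}\rangle=a_{\rho'}$ in $M'\otimes k$. Thus this system has a rational solution.

We obtain $r\ge1$ and $p'\in P'^\gp$ such that $r\mu-p'$ maps to a section of the constant subsheaf $Q^\gp\subset\overline\M^\gp$. After changing $p'$ by this constant, $r\mu-p'$ is an invertible function on $U_W$ over $A$. It extends to the affine scheme $W$ and then lifts to $X'$. Since $p'$ lifts as well, the claim follows.

Now let $p=(m,q)\in P^\gp$, a section of $\M_X^\gp$ on $U_W$. By the claim, the restriction over $A$ of some multiple $rp$ lifts to a section $\mu'$ on $X'$. Then $\psi_i^*\mu'$ differs from $rp$ by a unit $1+c_i$ with $c_i\in\cO\otimes\mathfrak a$, and the coboundary of $(c_i)$ is $\pm r\langle m,\delta_{ij}\rangle$. So $\langle m,\delta\rangle=0$ in $H^1(U_W,\cO)$ for all $m$. As $\Theta=\cO\otimes N$ on $U_W$, the class $\delta$ vanishes on $W$.

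\emph{Step 5: $\delta_0=0$.} The support of $\delta_0$ is closed and $T$-invariant. By Step~4 and the flatness of $h$, it misses $O_\tau$, and hence $Y_\tau$, for every joint $\tau$.

We compute $H^{(0)}$ with the affine cover $\{Y_\rho\}$ of $Y^\circ$. An intersection of two or more members is empty or a single open orbit. On each $Y_\rho$ and each open orbit, the sections of $\Theta$ of weight $0$ are $N_k$. Let $\Sigma^\circ$ be the interior of $|\Sigma|$ with all cones of codimension $\ge2$ removed. The open stars of the walls form a good cover of $\Sigma^\circ$ with the same nerve. Therefore
$$H^{(0)}=H^1(\Sigma^\circ,N_k).$$
Restriction to $Y_\tau\cap Y^\circ$ corresponds to restriction to the star of $\tau$, so $\delta_0$ vanishes on a small loop around each joint. These loops generate $H_1(\Sigma^\circ,\ZZ)$. Indeed, every loop bounds a disk in the convex interior of $|\Sigma|$, and in general position this disk leaves $\Sigma^\circ$ only at transverse crossings with joints. Thus $\delta_0=0$.
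\end{proof}

\begin{rem}
The condition at the joints in Steps~4 and~5 is an infinitesimal form of the multiplicative condition on log structures in \cite[\S3]{GS06}.
\end{rem}

\begin{rem}
The introduction of \cite{FFR} says in passing that \cite[Thm.~6.13]{FFR} does not hold for general sections of complete intersection type. The families in question are log Gorenstein, so their log toroidal deformations, as defined above, are nevertheless locally unique.
\end{rem}

For the converse, we integrate vector fields to automorphisms of the model.

\begin{prop}\label{converse}
Let $h:V_0\to Y_0$ be a local model. If all log toroidal deformations of $V_0$ over $A$ are locally isomorphic, then $V_A^h$ lifts vector fields.
\end{prop}
\begin{proof}
It suffices to lift $h^*\theta$ locally for a section $\theta=(v_\sigma)$ of weight $m$ on $Y_0$. By Lemma~\ref{weights}, we may split $\theta$ according to the values of $v_\sigma$, and assume that $v_\sigma\in\{0,v\}$ for all $\sigma$. Then $\theta=g\partial_v$, where the rational function $g$ equals $0$ or $z^m$ on each open orbit. It is regular on the union $Y^+$ of the open orbits and of the $Y_\rho$ with $\epsilon_\rho=0$. If $g$ is regular on $Y^\circ$, then it is regular on $Y_0$, and $\theta$ lifts.

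Otherwise, Lemma~\ref{weights} allows us to rescale so that $v=n$ is the inner normal of an unmarked facet, and $\langle m,n\rangle=-1$. Then $\theta$ lowers the $\NN$-grading of $\cO(Y_0)$ defined by $n$. So it is locally nilpotent, and $\gamma^*=\exp(\theta)$ defines an automorphism $\gamma$ of the scheme $Y_0$. On $Y^+$, we have
$$\gamma^*z^e=(1+g)^{\langle e,n\rangle}z^e .$$

We lift $\gamma$ to the log structure. On $W=Y^+\cap\{1+g\ne0\}$, the map $\gamma$ sends each orbit into itself, and we lift it by multiplying $p\in P$ with the unit $(1+g)^{\langle p,n\rangle}$. This fixes $Q$. Let $Z$ be the closure of the union of the $O_\rho$ with $\epsilon_\rho=0$. On each such orbit, $g$ is zero or a non-trivial character, so $W$ contains its generic point. In particular, $\gamma(Z)=Z$. On $(Y^\circ\cap\gamma^{-1}Y^\circ)\setminus Z$, source and target are strict over $S_0$, so $\gamma$ lifts uniquely. Together, the two opens form a big open.

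Thus $\gamma\circ h$ is another local model. Since $[\theta,\partial_n]=\theta$, we have $\gamma^*\partial_n=\partial_n+\theta$. So $h^*(\partial_n+\theta)$ lifts to $V_A^{\gamma h}$, and by hypothesis it lifts locally to $V_A^h$. As $h^*\partial_n$ lifts to $V_A^h$ too, so does $h^*\theta$.
\end{proof}

\section{Maurer--Cartan Elements}\label{mc-sec}

We construct the pdgla of Theorem~\ref{toroidal}. Up to and including Proposition~\ref{control}, $f_0$ is a separated log toroidal family which satisfies (a), and hence (b). For a log toroidal deformation $W$ over $A$ of an affine \'etale open, put $\g(W)=\Gamma(W,\Theta_W)$. By Lemma~\ref{basechange}, this Lie algebra is flat over $A$ and commutes with base change, and the automorphism group of the deformation is $\exp(\m_A\g(W))$.

\begin{lemma}\label{affine}
Let $A'\to A$ be a small extension. A log toroidal deformation over $A$ of an affine open $V_0$ has a log toroidal lifting to $A'$, which is unique up to isomorphism of liftings.
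\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the kernel. The liftings form a stack on the affine \'etale opens of $V_0$, because covers can be taken finite, so that we may shrink to a common big open. Liftings exist locally, as the local models are defined over $\Lambda$. Any two are locally isomorphic deformations by (b). Since automorphisms over $A$ lift, they are locally isomorphic as liftings. We thus have a gerbe banded by $\Theta_{V_0}\otimes\mathfrak a$, and this sheaf has $H^1=H^2=0$.
\end{proof}

Fix a finite affine cover $\{V_i\}$ of $X_0$. For a non-empty set $I$ of indices, put $V_I=\bigcap_{i\in I}V_i$. We apply Lemma~\ref{affine} along the rings $A_j=\Lambda/\m_\Lambda^{j+1}$. This gives log toroidal deformations $W_I$ of $V_I$ over all $A$, and isomorphisms $\phi_{IJ}:W_J|_{V_I}\cong W_I$ for $J\subset I$, all compatible with base change. They need not satisfy a cocycle condition. Every log toroidal deformation of $V_I$ is isomorphic to $W_I$.

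We let isomorphisms act on functions. For a $k$-algebra $C$, a \emph{$C$-isomorphism} $W\to W'$ is a map $C\otimes\cO(W)\to C\otimes\cO(W')$ of the form $\exp(\theta)\circ\phi$, where $\phi$ comes from an isomorphism of deformations and $\theta\in C\otimes\m_A\g(W')$. For any fixed $\phi$, they correspond bijectively to the elements $\theta$.

Let $\Omega_I^\bullet$ be the algebra of polynomial forms on the simplex $\Delta^I$. It is a resolution of $k$, and every compatible family of forms on the proper faces extends to $\Delta^I$ by \cite[Lemma~10.7]{FHT}. We fix linear extension operators. Applied to $\theta$, they also extend compatible families of $\Omega^0$-isomorphisms from the proper faces.

A \emph{twisted gluing} over $A$ is a family of $\Omega_J^0$-isomorphisms $g_{IJ}:W_J|_{V_I}\to W_I$ for $J\subsetneq I$ such that
$$g_{IJ}|_{\Delta^K}\circ g_{JK}=g_{IK}\qquad\text{for }K\subsetneq J\subsetneq I.$$
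A family $(u_I)$ of $\Omega^0_I$-automorphisms of the $W_I$ transforms it into the twisted gluing $u_I|_{\Delta^J}\circ g_{IJ}\circ u_J^{-1}$. A \emph{connection} on it is a family of operators $\nabla_I=d+\omega_I$ on $\Omega_I^\bullet\otimes\cO(W_I)$, with $\omega_I\in\Omega_I^1\otimes\m_A\g(W_I)$, such that $\nabla_I|_{\Delta^J}=g_{IJ}\nabla_Jg_{IJ}^{-1}$.

\begin{lemma}\label{twisted}
There is a twisted gluing with a connection over every $A$, compatibly with base change. Any two twisted gluings over $A$ are transforms of each other.
\end{lemma}
\begin{proof}
We construct $g_{IJ}$ by induction on $|J|$. On a proper face $\Delta^K$ of $\Delta^J$, it must equal $g_{IK}g_{JK}^{-1}$. These values are compatible by the equations already achieved, so we extend them, using $\phi_{IJ}$ as base point. Next, we construct $\nabla_I$ by induction on $|I|$, extending the values which are prescribed on the proper faces. All of this commutes with base change. Given two twisted gluings $g$ and $g'$, we construct $u_I$ in the same way from the compatible values $g'_{IJ}u_Jg_{IJ}^{-1}$.
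\end{proof}

Fix $(g,\nabla)$ as in the lemma, and put
$$L_A^n=\Big\{(\xi_I)\in\prod_I\Omega_I^n\otimes\g(W_I)\ \Big|\ \xi_I|_{\Delta^J}=g_{IJ}\xi_Jg_{IJ}^{-1}\text{ for }J\subsetneq I\Big\},$$
with $d=[\nabla,-]$ and $\ell=\nabla^2$. The extension operators give an isomorphism
$$L_A^n\cong\bigoplus_I\Omega^n(\Delta^I,\partial\Delta^I)\otimes\g(W_I)$$
which is natural in $A$; here the first factor consists of the forms which vanish on all proper faces. So $L_A^n$ is flat and commutes with base change. By \cite[09B8, 0912]{Stacks}, the limit $L^\bullet=\varprojlim L_{A_j}^\bullet$ is a flat pdgla with $L^\bullet\otimes_\Lambda A=L_A^\bullet$. Its central fiber is the Thom--Whitney complex of $\Theta_{X_0}$ for our cover, which computes $H^\bullet(X_0,\Theta_{X_0})$, see \cite[\S5]{Fe22}.

\begin{prop}\label{control}
There is a natural equivalence $\Def_{L^\bullet}\cong LD^\tor_{X_0/S_0}$.
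\end{prop}
\begin{proof}
The connections on $g$ are the $\nabla+\eta$ with $\eta\in\m_AL_A^1$, and \eqref{MC} says that the square of $\nabla+\eta$ is zero. The stabilizer of $g$ is $\exp(\m_AL_A^0)$, and it acts on connections by the gauge action. By Lemma~\ref{twisted}, $\Def_{L^\bullet}(A)$ is therefore the set of all twisted gluings with a square-zero connection, modulo transforms.

Every square-zero $\nabla_I$ is conjugate to $d$. Indeed, by induction over small extensions, we may assume that $\omega_I$ has coefficients in an ideal $\mathfrak a$ with $\m_A\mathfrak a=0$. Then $\omega_I$ is closed, so $\omega_I=d\theta$, and we conjugate by $\exp(\theta)$. Moreover, $\exp(\theta)\circ\phi$ commutes with $d$ only if $\theta$ is constant. Thus $\Def_{L^\bullet}(A)$ is the set of constant twisted gluings modulo constant transforms. These are the gluing data for log toroidal deformations of $X_0$, modulo isomorphism. All identifications commute with base change.
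\end{proof}

\begin{proof}[Proof of Theorem~\ref{toroidal}]
Theorem~\ref{unique} and Proposition~\ref{converse} show that (a) and (b) are equivalent, and Proposition~\ref{control} shows that they imply (c).

Assume (c), and put $B=A\times_kA$. For a flat pdgla, a solution of \eqref{MC} over $B$ is the same as a pair of solutions over $A$. Hence
\begin{equation}\label{pair}
 LD^\tor_{V_0/S_0}(B)\to LD^\tor_{V_0/S_0}(A)\times LD^\tor_{V_0/S_0}(A)
\end{equation}
is surjective. A log toroidal deformation over $B$ is locally of the form $V_B^h$, so both of its restrictions are locally $V_A^h$ for the same $h$. This proves (b).

Log $\QQ$-Gorenstein families satisfy (a) by Proposition~\ref{gorenstein}. If $X_0$ is proper, then $H^1(X_0,\Theta_{X_0})$ is finite-dimensional, so a hull exists by Section~\ref{pdgla}.
\end{proof}

\begin{rem}\label{smooth-rem}
Let $U\subset X_0$ be an open on which $f_0$ is log smooth and saturated. Then $U$ is log Gorenstein, so its log smooth and its log toroidal deformations both form gerbes. They have the same automorphism sheaves, so these gerbes coincide. Thus a log toroidal deformation is canonically log smooth on all of $U$. For $U=X_0$, Theorem~\ref{toroidal} recovers \cite[Thm.~1.1]{Fe22}.
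\end{rem}

\begin{proof}[Proof of Corollary~\ref{btt}]
We use the following result of \cite[Cor.~1.103]{Fe25}. If $f_0$ is as in the corollary and $\mathcal D$ is a system of log toroidal deformations, then the functor of deformations which are locally isomorphic to $\mathcal D$ is unobstructed. By Theorem~\ref{toroidal} and Remark~\ref{smooth-rem}, the $W_{\{i\}}$ with the isomorphisms $\phi_{\{i,j\}\{j\}}^{-1}\phi_{\{i,j\}\{i\}}$ form such a system. By Lemma~\ref{affine}, its functor is $LD^\tor_{X_0/S_0}$.
\end{proof}

\section{Example: A Degenerate Cubic Scroll}\label{ex-sec}

Let $Q=\NN$ and $\Lambda=k\llbracket t\rrbracket$. Consider the polygon with lattice points
$$s=(0,0),\quad u=(1,0),\quad w=(2,1),\quad b=(1,1),\quad a=(0,1),$$
subdivided by the segment from $s$ to $w$, and the function $\varphi(m)=\max(0,m_1-2m_2)$. The associated toric degeneration in $\mathbb P^4\times\mathbb A^1_t$ is
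$$ub=tsw,\qquad ua=tsb,\qquad aw=b^2 .$$
Its general fiber is a smooth cubic scroll. Its central fiber $X_0$ is the union of the plane $\{a=b=0\}$ and the quadric cone $\{u=0,\ aw=b^2\}$. The affine charts at the four vertices are local models, and we mark no facets. This makes $f_0:X_0\to S_0$ a projective log toroidal family.

\begin{prop}
The functor $LD^\tor_{X_0/S_0}$ has no hull, and no flat pdgla controls it.
\end{prop}
\begin{proof}
The substitution $w\mapsto w+u$ defines an automorphism $\gamma$ of the scheme $X_0$. On the chart $s=1$, it is $\exp(u\,\partial/\partial w)$, the automorphism from the proof of Proposition~\ref{converse} for $m=(-1,-1)$ and $n=(0,1)$. So it lifts to the log structure at the generic point of the double line. Away from this line, $f_0$ is strict. Hence $\gamma$ is an automorphism of the generically log smooth family $X_0$.

Over $A=k[t]/(t^2)$, we get two log toroidal deformations: the given one, and its transform under $w\mapsto w+u$. On the chart $s=1$, their ideals are
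$$(ub-tw,\ ua-tb,\ aw-b^2)\quad\text{and}\quad(ub-tw-tu,\ ua-tb,\ aw-b^2+tb).$$
Suppose that they are \'etale locally isomorphic at the origin. Then there is a derivation $\xi$ of $k\llbracket u,w,b,a\rrbracket$ with
$$\xi(ub)\equiv-u,\qquad\xi(aw-b^2)\equiv b\qquad\bmod\ (ub,\ ua,\ aw-b^2).$$
Let $c$ be the constant term of $\xi(b)$. The coefficient of $u$ in the first congruence gives $c=-1$, and the coefficient of $b$ in the second gives $-2c=1$. This is a contradiction.

As in the proof of Theorem~\ref{toroidal}, this pair is therefore not in the image of \eqref{pair} for $V_0=X_0$. But that map is surjective for every functor which has a hull or is controlled by a flat pdgla.
\end{proof}

\section{Appendix}

\subsection{Flat Complexes over Nilpotent Thickenings}

We prove the standard facts which are used in Section~\ref{diag-sec}.

\begin{lemma}\label{flat}
Let $C$ be a ring, and let $J\subset C$ be a nilpotent ideal.
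\begin{enumerate}
\item[(1)] Let $K^\bullet$ be a complex of flat $C$-modules in degrees $\le0$. If $K^\bullet/JK^\bullet$ resolves a flat $C/J$-module, then $K^\bullet$ resolves a flat $C$-module.
\item[(2)] Let $K^{-n}\to\dots\to K^0\to K^1\to0$ be a complex of flat $C$-modules which is exact modulo $J$ in degrees $>-n$. Then it is exact in these degrees. The kernel $Z$ of the first map is flat, and $Z/JZ$ is the kernel of the first map modulo $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the complex $K^\bullet\otimes_CE$ has no cohomology in negative degrees if $JE=0$. By the $J$-adic filtration, the same holds for every $E$, which gives the claim. For (2), a map which is surjective modulo $J$ is surjective. The kernel of a surjection of flat modules is flat and commutes with base change. We conclude by induction on $n$.
\end{proof}

\subsection{Predifferential Graded Lie Algebras}\label{pdgla}

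A \emph{pdgla} is a graded Lie algebra $L^\bullet$ of $\m_\Lambda$-adically complete $\Lambda$-modules, with a $\Lambda$-linear derivation $d$ of degree $1$ and an element $\ell\in\m_\Lambda L^2$ such that $d^2=[\ell,-]$ and $d\ell=0$. It is \emph{flat} if every $L^i$ is flat over $\Lambda$. Flatness is part of the definition in \cite{Fe25}, but not in \cite{Fe22}.

The set $\Def_{L^\bullet}(A)$ consists of the solutions $\eta\in\m_A(L^1\otimes_\Lambda A)$ of \eqref{MC}, modulo the gauge action
$$e^\theta*\eta=e^{\ad\theta}(\eta)-\frac{e^{\ad\theta}-1}{\ad\theta}(d\theta),\qquad\theta\in\m_A(L^0\otimes_\Lambda A).$$
If $L^\bullet$ consists of operators and $d=[D,-]$, then $D+e^\theta*\eta=e^\theta(D+\eta)e^{-\theta}$. In \cite{Fe22}, gauge equivalence is expressed by conjugating the operators $d+[\eta,-]$; this is the same relation when $L^1\otimes A$ has no non-zero central elements.

For flat $L^\bullet$, the functor $\Def_{L^\bullet}$ satisfies Schlessinger's conditions (H1) and (H2), and its tangent space is $H^1(L^\bullet\otimes_\Lambda k)$, see \cite[\S10.2]{Fe22}. If this space is finite-dimensional, then there is a hull by \cite[Thm.~2.11]{Sch}.

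\end{document}
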